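# The square of the theta function on $E_7$ and $E_8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decompose products of two vectors in the minimal automorphic representation of the split groups $E_7$ and $E_8$. Apart from terms supported on the Borel subgroup, such a product consists of residual lifts of cuspidal representations $\tau$ of $PGL(2)$, and $\tau$ occurs exactly when $L(\frac12,\tau)\ne0$. For the square of the spherical theta function we obtain the entire spectral expansion in closed form. This gives an exact, convergent solution of the Poisson equation for the $\nabla^6R^4$ coupling of string theory in three and four dimensions. The proofs use Fourier coefficients attached to nilpotent orbits and degenerate Whittaker vectors.

## 1 Introduction

Automorphic representations of small Gelfand–Kirillov dimension have few Fourier coefficients. This makes them useful as kernels for functorial lifts. It also explains their role in string theory, where the minimal and next-to-minimal representations of $E_n$ describe the couplings $R^4$ and $\nabla^4R^4$ [GMRV, GMV1]. Gustafsson, Kleinschmidt and Persson [GKP] showed for $SL(3)$ and $SL(4)$ that such forms are determined by degenerate Whittaker vectors. The extension to all simply-laced groups, which they expected, was proved in [GGKPS].

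The next coupling, $\nabla^6R^4$, lies outside this theory. It satisfies a Poisson equation whose source is the *square* of the minimal theta function, and so belongs to no single representation. For $SL(2)$ the source is the square of an Eisenstein series. Its spectral expansion follows from the Rankin–Selberg method [Za] and solves the equation [GMV2, KL]. For $E_7$ and $E_8$, constant terms of the coupling were found in [GMRV, Pi]. Bossard, Kleinschmidt and Pioline [BKP] gave strong evidence for a formula in terms of a regularised double lattice sum, whose continuation they argued from its Fourier expansion. To our knowledge the spectral expansion of the source has not been determined. We determine it here.

Let $G$ be split and simply connected of type $E_7$ or $E_8$ over $\mathbb Q$. Let $\theta$ be its highest root and $h=18$ or $30$ its Coxeter number. The Heisenberg parabolic subgroup $P_\theta$ has a Levi factor $L$ of type $D_6$ or $E_7$. We write $\pi_{min}$ for the space of $K$-finite forms in the minimal automorphic representation.

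**Theorem I.** *Let $\eta,\eta'\in\pi_{min}$. Then $f=\eta\eta'$ is square-integrable, and its decomposition by cuspidal support is*
$$f=f^{0}+\sum_\tau f^\tau .$$
*Here $f^0$ is supported on the Borel subgroup, and $\tau$ runs over the cuspidal representations of $PGL(2,\mathbb A)$.*

*(i) Each $f^\tau$ is a residual automorphic form. At almost all primes it has the Hecke eigenvalues of the Arthur parameter in which $\tau$ maps to the $SL(2)$ of the root $\theta$, and Arthur's $SL(2)$ is principal in the dual of $L$.*

*(ii) There exist $\eta,\eta'$ with $f^\tau\neq0$ if and only if $L(\frac12,\tau)\neq0$.*

For the spherical vector every term can be computed. Put $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. Let $\Theta\in\pi_{min}$ be spherical and normalised by (2.2), so that the $R^4$ coupling is $4\pi\Theta$. Let
$$E(t,g)=\sum_{\gamma\in P_\theta(\mathbb Q)\backslash G(\mathbb Q)}a(\gamma g)^{(h-1+t)\theta/2},$$
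and set
$$\mathcal S=\{1,7,11,17\}\ \text{ for }E_7,\qquad \mathcal S=\{1,11,19,29\}\ \text{ for }E_8 .$$
Define
$$w(t)=\frac1{\xi(t)}\prod_{e\in\mathcal S}\xi\Big(\frac{t+e}2\Big),\qquad b_e=\frac1{\xi(e+1)}\prod_{e'\in\mathcal S,\ e'\ne e}\xi\Big(\frac{e'-e}2\Big).$$
We normalise even Hecke–Maass cusp forms for $SL(2,\mathbb Z)$ by
$$\varphi(z)=4\sqrt y\sum_{n\ge1}\lambda_\varphi(n)K_{ir_\varphi}(2\pi ny)\cos 2\pi nx,\qquad\lambda_\varphi(1)=1 .$$
Norms are taken with $dx\,dy/y^2$, and $L^*(s,\varphi)=\pi^{-s}\Gamma(\frac{s+ir_\varphi}2)\Gamma(\frac{s-ir_\varphi}2)L(s,\varphi)$.

**Theorem II.** *In $L^2$, and locally uniformly with all derivatives,*
$$\Theta^2=\sum_{e\in\mathcal S}b_e\,\Theta_e+\frac1{8\pi i}\int_{i\mathbb R}w(t)\,E(t)\,dt+\sum_{\varphi}\frac{L^*(\frac12,\varphi)}{\|\varphi\|^2}\,\Lambda_\varphi .\tag{1.1}$$
*Here $\Theta_e$ is the spherical residual form with Borel support and the infinitesimal character of $E(e)$. It is normalised so that $a^{(h-1-e)\theta/2}$ has coefficient $1$ in its constant term. The last sum is over even $\varphi$ with $L(\frac12,\varphi)\ne0$, and $\Lambda_\varphi$ is the residual Hecke eigenform with constant terms (4.1).*

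The three largest values of $e$ give the trivial, minimal and next-to-minimal representations. The forms $\Lambda_\varphi$ are larger, and their top Whittaker vectors again factorise.

**Proposition 1.1.** *The wavefront set of $\Lambda_\varphi$ is the closure of the orbit $A_2$. Its degenerate Whittaker vectors charged on two adjacent simple roots are Eulerian.*

We normalise the Laplacian $\Delta$ to have eigenvalue $\frac12(|\lambda|^2-|\rho|^2)$ on $a^{\lambda+\rho}$. Consider
$$\frac{\mathcal F}{64\pi^2}=\sum_{e\in\mathcal S,\ e\ne7}\frac{b_e\,\Theta_e}{49-e^2}+\frac1{8\pi i}\int_{i\mathbb R}\frac{w(t)E(t)}{49-t^2}\,dt+\sum_\varphi\frac{L^*(\frac12,\varphi)\,\Lambda_\varphi}{(49+4r_\varphi^2)\|\varphi\|^2}.\tag{1.2}$$

**Theorem III.** *The function $\mathcal F$ is smooth and square-integrable. Its Fourier coefficients attached to orbits outside the closure of $A_2$ vanish.*

*(i) For $E_8$, it is the solution of least $L^2$-norm of the $\nabla^6R^4$ equation*
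$$(\Delta+198)\mathcal F=-(4\pi\Theta)^2 .$$

*(ii) For $E_7$, let $\mathcal E_{(1,0)}=\zeta(5)E(-7)$ be the $\nabla^4R^4$ coupling. The equation*
$$(\Delta+60)F=-(4\pi\Theta)^2+c\,\mathcal E_{(1,0)}$$
*has a square-integrable solution if and only if $c=35/\pi$. In that case $\mathcal F$ is the solution of least norm.*

**Remark 1.1.** Tensor products of small representations of real groups were studied in [DS]. Eisenstein series on $E_n$ built from Maass cusp forms appear in [BKP], where the lattice sum is integrated against a cusp form. Our method uses no lattice sum. It does need $\Theta\in L^4$, which fails for $E_6$ and the smaller $E_n$, and we do not treat those groups.

## 2 Theta functions and Fourier coefficients

### 2.1 Eisenstein series and constant terms

We use Bourbaki's labelling, and roots have norm $2$. Let $B=TN$ be the Borel subgroup and $a=a(g)$ the Iwasawa component. For a standard parabolic subgroup $P$ with Levi factor $M$, the constant term of $f$ is $f_P$. We write $[H]=H(\mathbb Q)\backslash H(\mathbb A)$.

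For a root $\beta$, let $\rho_\beta$ be the half-sum of the positive roots orthogonal to $\beta$, and put
$$\lambda_\beta(t)=\tfrac t2\beta-\rho_\beta .$$
The series $E(t)$ has infinitesimal character $\lambda_\theta(t)$ and Laplace eigenvalue $\frac14(t^2-(h-1)^2)$.

Let $\eta$ be an automorphic form and let $H$ lie in the open positive chamber of $\mathfrak a_M$. For every $n$, the difference $\eta-\eta_P$ is $O(e^{-ns}\|m\|^{C_n})$ at the points $ue^{sH}mk$ as $s\to\infty$. The same holds for its derivatives. This follows from [MW, I.2.10] and moderate growth. Hence the same estimate holds for
$$(\eta\eta')_P-\eta_P\eta'_P=\big((\eta-\eta_P)(\eta'-\eta'_P)\big)_P .\tag{2.1}$$

### 2.2 The minimal representation

The following facts are known [GRS, GS, GMRV, GMV1]. The function $\Theta$ equals $\xi(3)E(-11)$ for $E_7$ and $\xi(5)E(-19)$ for $E_8$. It generates $\pi_{min}$, has Borel cuspidal support, and is annihilated by the Joseph ideal.

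To state its constant term, let $d_i$ be the distance from node $i$ to the branch node $4$. Put $\mu_4=\omega_4$, and $\mu_j=\mu_i+d_j\alpha_j$ when $i,j$ are adjacent and $d_j=d_i+1$. Then
$$\Theta_B=a^{\omega_4}\big(\log a^{\alpha_4}+\gamma_E-\log4\pi\big)+\sum_{i\ne4}\xi(d_i+1)\,a^{\mu_i}.\tag{2.2}$$

Let $P_i$ be the parabolic subgroup whose Levi factor $M_i$ has the single simple root $\alpha_i$. The map $M_i\to PGL(2)$ gives a coordinate $z_i$ with $\operatorname{Im}z_i=a^{\alpha_i}$. Let $\mathsf E(z,s)$ be the classical Eisenstein series with constant term $\xi(2s)y^s+\xi(2s-1)y^{1-s}$. At $s=1$ we take its finite part. Since $\Theta_{P_i}$ has no cuspidal part, (2.2) gives
$$\Theta_{P_i}=a^{\nu_i/2}\,\mathsf E\big(z_i,\tfrac{d_i+1}2\big)+(\text{a function independent of }z_i),\qquad \nu_i=2\mu_i-(d_i+1)\alpha_i .\tag{2.3}$$

In the basis of simple roots, every $\mu_i$ is bounded coefficientwise as follows.

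| | bound for $\mu_i$ | $2\rho$ |
|---|---|---|
| $E_7$ | $(6,7,9,12,10,8,6)$ | $(34,49,66,96,75,52,27)$ |
| $E_8$ | $(12,16,21,30,25,20,15,10)$ | $(92,136,182,270,220,168,114,58)$ |

Thus $2\rho-4\mu_i$ has positive coefficients, and $\pi_{min}\subset L^4([G])$ by [MW, I.4.1]. In particular $\eta\eta'$ and all its derivatives are square-integrable.

**Lemma 2.1.** *Put $\delta_i=\nu_i+\frac12\alpha_i-\rho$. Then $\delta_4=-\rho_{\alpha_4}$, and $\delta_i+\frac t2\alpha_i$ is Weyl conjugate to $\lambda_\theta(t)$ for every $i$.*

*Proof.* The Dynkin labels of $-2\delta_4$ are $(2,1,1,0,1,2,2)$ or $(2,1,1,0,1,2,2,2)$. This is the weighted diagram of the principal orbit of $L$ [CM]. So $-\delta_4=v\rho_\theta$ for some Weyl element $v$. The only roots orthogonal to $\delta_4$ are $\pm\alpha_4$, so we may take $v\theta=\alpha_4$. As $-\delta_4$ is dominant, $v$ keeps the positive roots of $L$ positive. This settles $i=4$.

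If $i,j$ are adjacent and $d_j=d_i+1$, the definitions give
$$\langle\delta_j,\alpha_i\rangle=-\langle\delta_i,\alpha_j\rangle=d_i+\tfrac12,\qquad\delta_j=\delta_i+(d_i+\tfrac12)(\alpha_i+\alpha_j).\tag{2.4}$$
So the reflection in $\alpha_i+\alpha_j$ sends $(\delta_i,\alpha_i)$ to $(\delta_j,-\alpha_j)$. ∎

### 2.3 Nilpotent orbits

We use three results on Fourier coefficients.

**(F1)** If an automorphic form has a non-zero coefficient attached to an orbit $\mathcal O$, then $\mathcal O$ lies in the variety of its annihilator in $U(\mathfrak g)$ [Ma]. The same conclusion holds if one of its constant terms has a non-zero coefficient attached to an element of $\mathcal O\cap\mathfrak m$ [GGS1, Theorem C].

**(F2)** The maximal orbits supporting coefficients of a non-zero cusp form are $\mathbb Q$-distinguished, meaning that they meet no proper rational Levi subalgebra [GGS2].

**(F3)** Constant terms of minimal forms are minimal or trivial. Let $U$ be the radical of the maximal parabolic subgroup defined by a simple root $\alpha$, and let $\chi\neq1$ be a character of $[U]$. The $\chi$-coefficient of a minimal form vanishes unless $\chi$ is conjugate, under the rational Levi factor, to a character charged only on $\alpha$. For a character charged only on $\alpha$, it equals the degenerate Whittaker vector. This is [GGKPS, Theorem A], which extends [GKP].

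### 2.4 The tensor square at the real place

Let $\mathcal A$ be the quotient of $U(\mathfrak g)$ by the Joseph ideal. Let $\mathcal I$ be the kernel of the coproduct $U(\mathfrak g)\to\mathcal A\otimes\mathcal A$. It annihilates the product of any two functions annihilated by the Joseph ideal.

**Lemma 2.2.**

*(i) The variety of a primitive ideal containing $\mathcal I$ has dimension at most $4h-4$. It therefore contains only orbits with Bala–Carter label $kA_1$, $k\le3$, or $A_2$.*

*(ii) The infinitesimal characters that vanish on $\mathcal I\cap Z(\mathfrak g)$ are the $\lambda_\theta(t)$, $t\in\mathbb C$.*

*Proof.* We have $\operatorname{gr}\mathcal A=\mathbb C[\overline{\mathcal O}_{min}]=\bigoplus_kV(k\theta)$, and $\dim\mathcal O_{min}=2h-2$. So $U(\mathfrak g)/\mathcal I$ has Gelfand–Kirillov dimension at most $4h-4$. The tables of [CM] give (i).

The invariants in $\operatorname{gr}\mathcal A\otimes\operatorname{gr}\mathcal A$ have dimension one in each bidegree $(k,k)$ and vanish in other bidegrees. They are spanned by the powers of the Killing pairing. Hence $(\mathcal A\otimes\mathcal A)^G$ is a polynomial ring in the image of the Casimir element. The set in (ii) is thus an irreducible curve.

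To identify it, take the Whittaker vectors of $\Theta$ with charges $\pm1$ on $\alpha_4$. By (2.3), their product is a non-zero multiple of $a^{\nu_4}yK_0(2\pi y)^2$, where $y=a^{\alpha_4}$. It is annihilated by $\mathcal I$. Its Mellin transform in $y$ is non-zero, so the curve contains every $\delta_4+\frac t2\alpha_4$. Now apply Lemma 2.1. ∎

## 3 Products of two theta functions

In this section $f=\eta\eta'$ with $\eta,\eta'\in\pi_{min}$. For a cuspidal datum $\mathfrak X$, we write $f^{\mathfrak X}$ for the corresponding component in $L^2([G])$.

### 3.1 The continuous spectrum

**Lemma 3.1.** *The continuous part of $f$ involves only Eisenstein series induced from characters of $L$. If $\mathfrak X$ is not supported on $B$, then $f^{\mathfrak X}$ is an automorphic form.*

*Proof.* In Langlands' decomposition, the component of $f$ in $\operatorname{Ind}_P^G(\pi\otimes\nu)$ is annihilated by $\mathcal I$ for almost all $\nu\in i\mathfrak a_M^*$. Suppose that $P\ne G$ and that this component is non-zero on a set of positive measure. By Lemma 2.2(ii), $\mathfrak a_M^*$ is a line spanned by a root. Hence $P=P_\theta$.

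For almost all $\nu$ the induced representation is irreducible at the real place. Its annihilator variety has dimension $2(2h-3)+d$, where $d$ is the corresponding dimension for $\pi_\infty$. Lemma 2.2(i) gives $d\le2$, and hence $d=0$. So $\pi_\infty$ is finite-dimensional, and $\pi$ is a character by strong approximation.

The continuous part therefore has Borel support. For fixed cuspidal datum and $K$-types the discrete spectrum is finite-dimensional [MW], which proves the second claim. ∎

**Lemma 3.2.** *For $P\neq B$, the functions $f_P$ and $\eta_P\eta'_P$ have the same projection to the cusp forms on $M$.*

*Proof.* Pair both with a cusp form on $M(\mathbb A)^1$. The results are exponential polynomials on $\mathfrak a_M$. For $f_P$ this follows from Lemma 3.1, and for $\eta_P\eta'_P$ it is clear. By (2.1), their difference decays faster than any exponential along every ray in an open cone. It must vanish. ∎

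### 3.2 Levi subgroups of higher rank

**Lemma 3.3.** *If $f^{\mathfrak X}\neq0$ and $\mathfrak X$ is supported on $M$, then every simple factor of $M$ has type $A_1$, $A_2$ or $D_4$.*

*Proof.* We may assume $M\ne T$. After passing to an associate parabolic subgroup, $(f^{\mathfrak X})_P$ is non-zero and cuspidal on $M$. By (F1), (F2) and Lemma 2.2(i), each simple factor of $\mathfrak m$ contains a $\mathbb Q$-distinguished nilpotent element $X$ with label $kA_1$, $k\le3$, or $A_2$.

In type $A_n$ such an $X$ is regular, so $n\le2$.

In type $D_n$ all parts of its partition are odd, and the quadratic forms on their multiplicity spaces are anisotropic. The partition is $(3,1^{2n-3})$ or $(3^2,1^{2n-6})$. Since the ambient form is split, the form belonging to the parts equal to $1$ is Witt equivalent to one of dimension at most $2$. This forces $n=4$.

In type $E_n$, the element $X$ lies in degree $2$ of its Jacobson–Morozov grading. That space is a line, a split quadratic space, a split cubic Jordan algebra, or the Freudenthal space of such an algebra. By the rational normal forms for these spaces [Kr], $X$ is conjugate to a sum of at most five root vectors. Since $n\ge6$, it commutes with a non-trivial split torus, a contradiction. ∎

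**Lemma 3.4.** *Let $M$ be as in Lemma 3.3, of semisimple rank at least two. Then $\eta_P\eta'_P$ is orthogonal to every cusp form $\Phi$ on $M$.*

*Proof.* The constant term $E(t)_P$ is a sum over the $W_M$-orbits of roots $\beta$. The term of $\beta$ is a degenerate Eisenstein series on $M$ with infinitesimal character $\lambda_\beta(t)$. It is induced from the parabolic subgroup $Q$ whose radical $U$ has the roots $\gamma$ of $M$ with $\langle\gamma,\beta\rangle>0$. If $\beta$ is not a root of $M$, then $U$ is abelian.

Take constant Laurent coefficients at $t=-11$ or $-19$. If $\beta$ is a root of $M$, then $|\langle\lambda_\beta(t),\beta\rangle|\ge11$. On the other hand, a positive root $\gamma$ of $M$ has height at most $5$ and satisfies $-4\le\langle\mu_i,\gamma\rangle\le5$. So $|\langle\mu_i-\rho,\gamma\rangle|\le9$. The terms with $\beta$ a root of $M$ thus have generalised infinitesimal characters that do not occur in $\Theta_P$, and may be dropped.

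So $\Theta_P$ is a sum of Laurent coefficients of degenerate series with $U$ abelian. By the Iwasawa decomposition, the same is true of $m\mapsto\eta'_P(mk)$. It suffices to show that
$$\int\eta_P\,\overline\Phi\,E_Q=0$$
for each such series $E_Q$ in its range of convergence. If $Q=M$, this holds because $\eta_P$ has Borel support.

Otherwise unfold $E_Q$, whose section we call $\sigma$, and expand along $U$. The integrand becomes $\sigma\sum_\chi(\eta_P)_\chi\overline{\Phi_\chi}$. Cuspidality requires $\chi$ to be non-trivial in each simple factor that meets $U$. Minimality allows this in at most one factor. So we may assume that $Q$ is maximal, defined by a simple root $\alpha$.

By (F3) we can unfold the sum to characters $\chi$ charged only on $\alpha$, for which $(\eta_P)_\chi$ is a degenerate Whittaker vector $W_\chi$. We choose a normal subgroup $V$ of the stabiliser of $\chi$ in the Levi factor of $Q$.

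- If $\alpha$ has a neighbour $\alpha'$ in $M$, let $V$ be the unipotent radical of this stabiliser. Then $UV$ contains the radical of the maximal parabolic subgroup defined by $\alpha'$, and $\chi$ is trivial on that radical.
- If $\alpha$ has no neighbour in $M$, let $V$ be another simple factor of $M$. Then $W_\chi$ is invariant under $V(\mathbb Q)$ and $(V\cap N)(\mathbb A)$, which generate $V(\mathbb A)$.

In both cases $\sigma W_\chi$ is left $V(\mathbb A)$-invariant, while $\int_{[V]}\Phi_\chi=0$ by cuspidality. ∎

### 3.3 Rank one and Theorem I

**Proof of Theorem I.** By Lemmas 3.2–3.4, every cuspidal datum of $f$ is supported on $T$ or on the mutually associate groups $M_i$.

By (2.3) and Lemma 3.2, the cuspidal part of $f_{P_i}$ is $a^{\nu_i}$ times the cuspidal part of a product $\mathsf E_1\mathsf E_2$. Here $\mathsf E_1,\mathsf E_2$ lie in the representation of $PGL(2,\mathbb A)$ generated by $\mathsf E(\cdot,\frac{d_i+1}2)$. So the cuspidal data come from representations $\tau$ of $PGL(2,\mathbb A)$.

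Each $f^\tau$ is a residual form by Lemma 3.1. It is determined by its constant terms along the $P_i$. By Lemma 2.1, the unramified Hecke operators act on all of these through the stated Arthur parameter. This proves (i).

For $\Phi\in\tau$, Rankin–Selberg theory [Ja] gives
$$\int_{[PGL(2)]}\mathsf E_1\mathsf E_2\,\Phi=L^*(\tfrac12,\tau)\,L^*(d_i+\tfrac12,\tau)\,Z ,\tag{3.1}$$
where $Z$ is a finite product of normalised local zeta integrals. These are entire in the parameters. For $d_i=1$ the formula holds by continuity, since constants do not contribute to the integral. So $L(\frac12,\tau)=0$ implies $f^\tau=0$.

For $i=4$, the series $\mathsf E(\cdot,\frac12)$ generates a full irreducible principal series. Taking translates and derivatives of $\Theta$ along $M_4$, we can therefore arrange $Z\ne0$. Then (3.1) is a non-zero multiple of $L^*(\frac12,\tau)^2$. This proves (ii). ∎

## 4 The spherical vector

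From now on $f=\Theta^2$.

### 4.1 The cuspidal terms

Only even Maass forms of level one occur. With our normalisations, unfolding gives
$$\int_{SL(2,\mathbb Z)\backslash\mathbb H}\mathsf E(z,s)^2\varphi(z)\frac{dx\,dy}{y^2}=L^*(\tfrac12,\varphi)\,L^*(2s-\tfrac12,\varphi).$$
Hence the component of $f$ belonging to $\varphi$ is $L^*(\frac12,\varphi)\|\varphi\|^{-2}\Lambda_\varphi$, where $\Lambda_\varphi$ is the residual form with
$$(\Lambda_\varphi)_{P_i}=L^*(d_i+\tfrac12,\varphi)\,a^{\nu_i}\varphi(z_i)\qquad\text{for all }i.\tag{4.1}$$
Its infinitesimal character is $\lambda_\theta(2ir_\varphi)$.

### 4.2 The Borel terms and Theorem II

The spherical discrete spectrum with Borel support has exactly one eigenfunction for each distinguished nilpotent orbit of the dual Lie algebra. Its infinitesimal character is half the neutral element [DHO, KO].

By Lemma 2.2, those that occur in $f$ have parameter $\lambda_\theta(t)$ with $t$ real. Its squared norm is $|\rho_\theta|^2+t^2/2$, where $|\rho_\theta|^2=55$ or $399/2$. Only four distinguished orbits have norm this large. Their squared norms are
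$$\tfrac{399}2,\ \tfrac{231}2,\ \tfrac{159}2,\ \tfrac{111}2\quad(E_7),\qquad620,\ 380,\ 260,\ 200\quad(E_8),$$
so $|t|\in\mathcal S$. With Lemma 3.1 we obtain
$$f^0=\sum_{e\in\mathcal S}u_e+\frac1{8\pi i}\int_{i\mathbb R}\tilde w(t)E(t)\,dt .\tag{4.2}$$
Here $u_e$ lies in the one-dimensional space with parameter $\lambda_\theta(e)$, and we take $\tilde w(t)E(t)$ to be even. Since all $\Delta^kf$ are square-integrable, so are all $t^k\tilde w(t)$.

Write $E(t)_B=\sum_\beta c_\beta(t)a^{\lambda_\beta(t)+\rho}$, summed over all roots. Lemma A.1 shows that the $c_\beta$ grow at most polynomially on $i\mathbb R$. The functional equation pairs $\beta$ with $-\beta$. Hence
$$f_B=\sum_e(u_e)_B+\sum_{\beta>0}\frac1{4\pi i}\int_{i\mathbb R}\tilde w(t)c_\beta(t)\,a^{\lambda_\beta(t)+\rho}\,dt .\tag{4.3}$$

**Lemma 4.1.** *We have $\tilde w=w$ almost everywhere.*

*Proof.* Put $y=a^{\alpha_4}$, and let $d(n)$ be the number of divisors of $n$. By (2.3), the Borel constant term of $(\Theta_{P_4})^2$ is $\Theta_B^2+a^{\nu_4}R(y)$, where
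$$R(y)=8y\sum_{n\ge1}d(n)^2K_0(2\pi ny)^2=\frac1{4\pi i}\int_{\operatorname{Re}t=-3}\frac{\xi(\frac{t+1}2)^4}{\xi(t)}\,y^{(1+t)/2}\,dt .$$
The second equality is Mellin inversion of $\int_0^\infty R(y)y^{s-2}dy=\xi(s)^4/\xi(2s)$.

Choose a constant-coefficient operator $D$ in $\log a$ that annihilates

- $\Theta_B^2$ and every $(u_e)_B$;
- all $a^{\lambda_\beta(t)+\rho}$ with $\beta>0$ and $\beta\ne\alpha_4$;
- $a^{\nu_4}$ times the residue of the last integrand at $t=-1$.

We can take $D$ to be a product of first-order factors, such that it multiplies $a^{\lambda_{\alpha_4}(t)+\rho}=a^{\nu_4}y^{(1+t)/2}$ by a non-zero polynomial $p(t)$.

By (4.3), $Df_B-D(a^{\nu_4}R)$ is $a^{\nu_4}$ times a function of $y$. By (2.1) for $P_4$, it decays faster than any exponential when $y$ is fixed and the other simple roots tend to infinity. So it vanishes. Move the contour for $R$ to $i\mathbb R$ and apply Fourier inversion. This gives
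$$\tilde w(t)\,c_{\alpha_4}(t)=\xi(\tfrac{t+1}2)^4/\xi(t).$$
The formula for $c_{\alpha_4}$ in Lemma A.1 completes the proof. ∎

**Proof of Theorem II.** It remains to find the $u_e$. By Lemma A.1, for $\beta>0$,
$$w(t)c_\beta(t)=\xi(\tfrac{t+1}2)\,N_\beta(t)/\xi(t).$$
In $\operatorname{Re}t\le0$ this function has finitely many poles, all real and negative. It decays exponentially in vertical strips there.

Move the contours in (4.3) far to the left, and let $a$ tend to infinity along a ray in the open positive chamber. By (2.1), $f_B-\Theta_B^2$ decays faster than any exponential. The two exponential polynomials that remain must therefore agree:
$$\Theta_B^2=\sum_e(u_e)_B+\frac12\sum_{\beta>0}\sum_{t_0<0}\operatorname{Res}_{t=t_0}\Big(w(t)c_\beta(t)\,a^{\lambda_\beta(t)+\rho}\Big).\tag{4.4}$$

We compare the coefficients of $a^{k\theta}$, where $k=(h-1-e)/2$, so that $k\theta=\lambda_\theta(-e)+\rho$.

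On the left, every exponent $\mu_i+\mu_j$ has $\alpha_4$-coefficient $24$ for $E_7$ and $60$ for $E_8$. It can equal $k\theta$ only if $k=6$ or $k=10$, respectively. Our values are $k\in\{0,3,5,8\}$ and $k\in\{0,5,9,14\}$, so the left side contributes nothing.

On the right, only $u_e$ has the correct Laplace eigenvalue. By Lemma A.2, the only contributing residue has $\beta=\theta$ and $t_0=-e$. The coefficient of $a^{k\theta}$ in $(u_e)_B$ is therefore
$$-\tfrac12\operatorname{Res}_{t=-e}w(t)=b_e\ne0 .$$
So the normalisation of $\Theta_e$ is possible, and $u_e=b_e\Theta_e$. The convergence statement follows from $\Delta^kf\in L^2$ and elliptic regularity. ∎

**Example 4.1.** Since $\Theta_{h-1}=1$, the mean value of $\Theta^2$ is $b_{h-1}$. This equals $\xi(4)\xi(6)\xi(9)/\xi(18)$ for $E_7$ and $\xi(6)\xi(10)\xi(15)/\xi(30)$ for $E_8$.

### 4.3 Degenerate Whittaker vectors

**Proof of Proposition 1.1.** At the real place, $\Lambda_\varphi$ generates the irreducible spherical representation with parameter $\lambda_\theta(2ir_\varphi)$. This is a subquotient of the degenerate principal series of $P_\theta$, whose Richardson orbit is $A_2$. So (F1) gives the upper bound.

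Let $i,j$ be adjacent with $d_j=d_i+1$, and let $M$ be the corresponding Levi subgroup of type $A_2$. Form the Eisenstein series $E_M$ on $M$ induced from
$$L^*(d_j+\tfrac12,\varphi)\,a^{\nu_j}\varphi(z_j).$$
By (2.4), its intertwining factor is $L^*(d_i+\frac12,\varphi)/L^*(d_i+\frac32,\varphi)$. Thus $E_M$ is holomorphic at this point and has the constant terms (4.1) along $P_i$ and $P_j$. It therefore equals the constant term of $\Lambda_\varphi$ on $M$.

The Whittaker vectors of $\Lambda_\varphi$ charged on $\alpha_i,\alpha_j$ are then the generic Whittaker vectors of $E_M$. These are products of local Jacquet integrals. They are not identically zero, since $L^*(d_i+\frac32,\varphi)$ is finite and non-zero [Sh]. ∎

## 5 The $\nabla^6R^4$ coupling

**Proof of Theorem III.** The numbers $-60$ and $-198$ are the values of $\frac14(t^2-(h-1)^2)$ at $t=7$. So in both cases the operator acts by $\frac14(t^2-49)$ on a term of (1.1) with parameter $\lambda_\theta(t)$. This factor is bounded away from zero on all terms except $\Theta_7$, which occurs only for $E_7$.

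Dividing (1.1) by this factor shows that (1.2) converges with all derivatives. It solves the equation whose source is $-(4\pi\Theta)^2$ with the $\Theta_7$-component removed. It is orthogonal to the $L^2$-kernel of the operator, and so has least norm. Each term has wavefront set in the closure of $A_2$, by the argument of §4.3, and Fourier coefficients can be taken term by term.

For $E_7$, the form $E(-7)$ is square-integrable [GMV1]. By Lemma A.2, the coefficient of $a^{5\theta}$ in its constant term is $1$, so $E(-7)=\Theta_7$. Since $\Delta$ is self-adjoint, a square-integrable solution exists exactly when
$$c\,\zeta(5)=16\pi^2b_7=16\pi^2\,\frac{\xi(2)\xi(4)\xi(5)}{\xi(8)}=\frac{35}{\pi}\zeta(5).\qquad∎$$

**Remark 5.1.** For $E_8$, move the contours in $\mathcal F_B$ to the left as in (4.4). The new pole at $t=-7$ gives the asymptotic term
$$\tfrac{16\pi^2}{7}\,w(-7)\,a^{11\theta}=40\,\xi(2)\xi(6)\xi(11)\,a^{11\theta}=\frac{5\zeta(11)}{12\pi}\,a^{11\theta}.$$
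This agrees with the leading large-radius term expected of the coupling [GMRV, Pi], although no boundary condition other than square-integrability was imposed. In four dimensions there is a second supersymmetry invariant, and the full physical coupling contains an additional regularised Eisenstein series [BV, BKP].

## A The intertwining factors

Put $N(t)=\prod_{e\in\mathcal S\setminus\{1\}}\xi(\frac{t+e}2)$.

**Lemma A.1.** *For $\beta>0$ we have $c_\beta=N_\beta/N$, where $N_\beta$ is a product of three factors $\xi(\frac{t+n}2)$ with $n$ odd. Moreover $N_\theta=N$ and $N_{\alpha_4}(t)=\xi(\frac{t+1}2)^3$.*

*Proof.* Let $v$ be the shortest Weyl element with $v\theta=\beta$. Its inversion set $I$ consists of roots $\gamma$ with $\langle\gamma,\theta\rangle=1$. For these roots, $\langle\lambda_\theta(t),\gamma\rangle=x-\operatorname{ht}\gamma$, where $x=\frac{t+h-1}2$. Let $n_k$ count the roots of height $k$ in $I$. The Gindikin–Karpelevich formula gives
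$$c_\beta(t)=\prod_{k\ge0}\xi(x-k)^{\,n_k-n_{k+1}} .$$

Under the principal $\mathfrak{sl}_2$ of $L$, the span of the root vectors with $\langle\gamma,\theta\rangle=1$ has three irreducible summands. Their dimensions are $e-1$ for $e\in\mathcal S\setminus\{1\}$. Their lowest vectors have heights $k_e+1$, where $k_e=\frac{h-1-e}2$.

The span of $I$ is stable under the lowering operator. Hence $n_k-n_{k+1}\ge-1$ for the three values $k=k_e$, and $n_k-n_{k+1}\ge0$ otherwise. Since $x-k_e=\frac{t+e}2$ and the exponents sum to zero, the first claim follows.

For $\beta=\theta$ the set $I$ is empty. For $\beta=\alpha_4$ the weight $v\rho_\theta$ is dominant, by the proof of Lemma 2.1. So $I$ consists of all the above roots of height at most $\frac{h-2}2$. Three of them have this maximal height, and $x-\frac{h-2}2=\frac{t+1}2$. ∎

**Lemma A.2.** *Let $e\in\mathcal S$ and $t<0$, and let $\beta$ be a root. If $\lambda_\beta(t)=\lambda_\theta(-e)$, then $t=-e$ and $\beta=\theta$.*

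*Proof.* Comparing norms gives $t=-e$. Pairing with $\theta$ then gives
$$e\big(1-\tfrac12\langle\beta,\theta\rangle\big)=\langle\rho_\beta,\theta\rangle .$$
If $\beta\perp\theta$, then $\theta$ is the highest root orthogonal to $\beta$, and the right side is $9$ for $E_7$ and $17$ for $E_8$. If $\langle\beta,\theta\rangle=\pm1$, the right side is half the number of roots $\gamma\perp\beta$ with $\langle\gamma,\theta\rangle=1$. That number is $15$ or $27$. If $\beta=-\theta$, the right side is zero.

So $\beta\ne\theta$ forces $e\in\{0,5,9,15\}$ for $E_7$ and $e\in\{0,9,17,27\}$ for $E_8$. None of these values lies in $\mathcal S$. ∎
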